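\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\g{\mathfrak g}
\newcommand\Diff{\mathrm{Diff}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\vol{\mathrm{vol}}
\newcommand\id{\mathrm{id}}
\newcommand\ph{\varphi}

\begin{document}

\title{Integrability of central extensions of the Poisson Lie algebra via averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Janssens and Vizman on central
$S^1$-extensions of Lie groups acting by exact strict contact transformations,
and recover their lattice of integrable classes for the quantomorphism group.
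Each extension is a group of automorphisms of a finite dimensional circle
bundle, taken modulo the gauge transformations of mean zero.
\end{abstract}

\section{Introduction}

An abelian group extension becomes central when it is pushed out along an
invariant character of its kernel. Let a Lie group $G$ act on a closed,
connected manifold $P$ by diffeomorphisms isotopic to the identity, and let
$L\to P$ be a principal $S^1$-bundle. The elements of $G$, together with their
lifts to $L$, form an extension $\Aut_G(L)$ of $G$ by the gauge group
$C^\infty(P,S^1)$. An invariant character $\chi$ of the gauge group turns it
into a central extension $\widehat G$,
\begin{equation}\label{pushout}
\vcenter{\xymatrix{
C^\infty(P,S^1)\ar[r]\ar[d]_{\chi} & \Aut_G(L)\ar[r]\ar[d] & G\ar@{=}[d]\\
S^1\ar[r] & \widehat G\ar[r] & G\,.
}}
\end{equation}
We take for $\chi$ the \emph{mean value} with respect to a volume form $\nu$ of
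total volume one. At first, this is only defined for maps $P\to S^1$ that lift
to $\R$. Our main observation is that every extension of the mean to a
character of $C^\infty(P,S^1)$ is invariant under exact volume preserving
diffeomorphisms.

We use this to reprove the main result of Janssens and Vizman
\cite[Thm.~4.6]{JV18}, which is Theorem~\ref{main} below. It concerns an
arbitrary Lie group acting on a closed contact manifold $(P,\theta)$ by exact
strict contact transformations. If $\pi\colon P\to M$ is a prequantum bundle
over a closed symplectic manifold of dimension $2n$, it shows that the lattice
\[
\Lambda_0=\frac{n+1}{2\pi\,\vol(M)}\,\pi_!\big(H^2(P,\R)_\Z\big)
\subseteq H^1(M,\R)
\]
parametrizes central extensions of the Poisson Lie algebra $C^\infty(M)$ that
integrate to the identity component of the quantomorphism group.

The difficulty in this result lies in the integrability of the
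\emph{Lichnerowicz cocycles} $\int_P\eta(X,Y)\,\nu$, for integral closed
2-forms $\eta$. It is due to Ismagilov \cite{I96} and to Haller and Vizman
\cite{HV04}, and the proofs known to us are of two kinds. Those of the first
kind prequantize an infinite dimensional manifold, and then use the theorem of
Neeb and Vizman \cite{NV03} that the pullback of the prequantization extension
is a Lie group. In \cite{HV04,JV18} this manifold is a nonlinear Grassmannian.
Diez, Janssens, Neeb and Vizman obtain the prequantum bundle by transgression
of differential characters, to a mapping space \cite{DJNV21} or to a
Grassmannian \cite{DJNV24}; see also \cite{JK24} for a construction with bundle
gerbes in dimension three. The second kind \cite[Cor.~6]{V10} combines Neeb's
integrability criterion \cite{N02} with his computation of the periods
\cite{N04} and with Lichnerowicz's theorem that the exact divergence free
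vector fields form a perfect Lie algebra.

The construction \eqref{pushout} uses none of these results, and no Lie group
structure on the volume preserving diffeomorphisms. It needs one circle bundle
over $P$, parallel transport, and differentiation under the integral sign. It
is carried out in full in Section~\ref{sec:vol}. The passage to contact
manifolds in Section~\ref{sec:contact} rests on an identity from
\cite[Prop.~4.1]{JV18}, which we derive by one application of Cartan's formula.

Several of the ideas have precedents. The closest is Neeb's treatment
\cite{N04} of the Lichnerowicz cocycle as the mean of the function valued
cocycle $\eta(X,Y)$, which describes the infinitesimal automorphisms of $L$.
It leads to an extension of the universal cover of the volume preserving
diffeomorphism group, which Vizman \cite[\S6]{V08} realizes by means of path
groups and the bundle $L$. Extending the mean to all components of the gauge
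group is what allows us to work on $G$ itself. In the language of character
duality \cite{HLZ03}, our $\chi$ is a differential character with curvature
$\nu$, so $\widehat G$ may be regarded as an explicit counterpart of the bundle
over $C^\infty(P,P)$ provided by \cite{DJNV21}. An averaging over phases also
underlies the prequantization of spaces of codimension two submanifolds by
Chern and Ishida \cite{CI25}.

\section{Exact volume preserving actions}\label{sec:vol}

We write $S^1=\R/\Z$ additively. Lie groups are modeled on locally convex
spaces, and need not be connected. The bracket on the Lie algebra $\g$ of $G$
is that of right invariant vector fields, so that a smooth left action on $P$
gives a homomorphism $\xi\mapsto\xi_P$ into the vector fields on $P$.

A central Lie group extension $S^1\to\widehat G\to G$, with a continuous linear
splitting $\xi\mapsto\widehat\xi$ of $\widehat\g\to\g$, determines the real
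valued 2-cocycle $[\widehat\xi_1,\widehat\xi_2]-\widehat{[\xi_1,\xi_2]}$. Such
cocycles, and their classes in the continuous cohomology $H^2(\g,\R)$, are
called \emph{integrable}. Two cocycles are cohomologous if they differ by a
continuous linear function of $[\xi_1,\xi_2]$. The opposite convention for the
bracket only changes the signs of cocycles, which does not affect
integrability.

\subsection{The mean of a circle valued function}

Let $P$ be a closed, connected manifold, with a volume form $\nu$ such that
$\int_P\nu=1$. A diffeomorphism $\ph$ of $P$ is \emph{exact volume preserving}
if it lies in the kernel of Thurston's flux homomorphism. This means that there
is a smooth, volume preserving isotopy $\ph_t$ from $\id$ to $\ph$, with
$\partial_t\ph_t=X_t\circ\ph_t$, such that
\begin{equation}\label{flux}
\int_0^1[i_{X_t}\nu]\,dt=0\quad\text{in } H^{\dim P-1}(P,\R)\,.
\end{equation}
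(If the flux of an isotopy equals that of a loop, one achieves \eqref{flux} by
first running through the loop backwards.) A family of maps is called
\emph{smooth} if it is jointly smooth in the parameter and the argument.

\begin{Lemma}\label{mean}
There is a homomorphism $\chi\colon C^\infty(P,S^1)\to S^1$ such that:
\begin{enumerate}
\item[\rm(a)] $\chi(f\bmod\Z)=\int_Pf\nu\bmod\Z$ for all $f\in C^\infty(P,\R)$.
In particular, $\chi(z)=z$ for constants $z\in S^1$.
\item[\rm(b)] $\chi(u\circ\ph)=\chi(u)$ if $\ph$ is exact volume preserving.
\item[\rm(c)] If $u_a$ is a smooth family, with $a$ in a locally convex
manifold, then $\chi(u_a)$ is smooth in $a$. For a real parameter $t$, we have
$\frac{d}{dt}\chi(u_t)=\int_P(\partial_tu_t)\,\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $P$ is connected, $f\bmod\Z$ determines $f$ up to an integer constant. As
$\int_P\nu=1$, formula (a) defines a homomorphism on a subgroup of
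$C^\infty(P,S^1)$. It extends to the whole group because $S^1$ is divisible.
Let $\chi$ be any extension.

For (b), choose $\ph_t$ as in \eqref{flux}. Then $u\circ\ph-u=f\bmod\Z$ for the
real function $f=\int_0^1\ph_t^*\big(du(X_t)\big)\,dt$. Since $\ph_t$ preserves
$\nu$ and the 1-form $du$ is closed,
\[
\int_Pf\nu=\int_0^1\!\!\int_Pdu(X_t)\,\nu\;dt
=\int_0^1\!\!\int_Pdu\wedge i_{X_t}\nu\;dt=0\,.
\]

For (c), fix $a_0$. By compactness of $P$, the map $u_a-u_{a_0}$ omits the
value $\frac12$ for $a$ near $a_0$, so it lifts to a smooth family
$f_a\colon P\to(-\frac12,\frac12)$. Thus
$\chi(u_a)=\chi(u_{a_0})+\int_Pf_a\nu \bmod \Z$, and we differentiate under the
integral sign.
\end{proof}

\subsection{Integration of Lichnerowicz cocycles}

We now obtain the theorem of Ismagilov and Haller--Vizman from the
pushout~\eqref{pushout}.

\begin{Theorem}\label{lich}
Let a Lie group $G$ act smoothly on $(P,\nu)$ by exact volume preserving
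diffeomorphisms, and let $\eta$ be a closed 2-form on $P$ with integral
periods. Then
\[
\lambda_\eta(\xi,\xi'):=\int_P\eta(\xi_P,\xi'_P)\,\nu
\]
is the cocycle of a central Lie group extension $S^1\to\widehat G\to G$.
\end{Theorem}

\begin{proof}
Since $\eta$ has integral periods, there is a principal $S^1$-bundle
$q\colon L\to P$ with a connection form $A$ such that $dA=-q^*\eta$, see
\cite{Ko70}.

\smallskip\noindent\emph{The group.}
A \emph{lift} of $g\in G$ is a bundle automorphism $\Phi$ of $L$ that covers
the action of $g$. Every $g$ has a lift, given by parallel transport along the
paths $t\mapsto\ph_t(x)$ of an isotopy from $\id$ to $g$. The other lifts are
$\Phi+u\colon p\mapsto\Phi(p)+u(q(p))$, for a unique $u\in C^\infty(P,S^1)$,
which we call the difference of the two lifts. The pairs $(g,\Phi)$ form a
group under composition. Let $\widehat G$ be the set of their classes
$[g,\Phi]$ under the equivalence relation
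\[
(g,\Phi)\sim(g,\Phi+u)\quad\text{if}\quad\chi(u)=0\,.
\]
If $\Psi$ is a lift of $h$, then
$(\Phi+u)\circ(\Psi+v)=\Phi\circ\Psi+(u\circ h+v)$. By Lemma~\ref{mean}(b), the
multiplication therefore descends to $\widehat G$. The map
$z\mapsto[e,\id+z]$ identifies $S^1$ with the kernel of $\widehat G\to G$. This
kernel is central, because lifts commute with the $S^1$-action.

\smallskip\noindent\emph{The smooth structure.}
Every $g_0\in G$ has an open neighborhood $U$ with a smooth family of lifts
$(s_g)_{g\in U}$. Indeed, fix a lift $\Phi$ of $g_0$ and a Riemannian metric on
$P$. As $P$ is compact, we can choose $U$ so that the distance from $g_0x$ to
$gx$ is less than the injectivity radius for all $g\in U$ and $x\in P$. For
$p\in q^{-1}(x)$, let $s_g(p)$ be the parallel transport of $\Phi(p)$ along the
shortest geodesic from $g_0x$ to $gx$.

Each smooth family of lifts gives a trivialization
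\[
U\times S^1\to\widehat G|_U\,,\quad(g,z)\mapsto[g,s_g+z]\,,
\]
with inverse $[g,\Phi]\mapsto(g,\chi(\Phi-s_g))$. In terms of such families
$s,s',s''$, the change of trivialization, the multiplication and the inversion
are
\begin{align*}
(g,z)&\mapsto\big(g,\;z+\chi(s_g-s'_g)\big)\,,\\
\big((g,z),(h,w)\big)&\mapsto\big(gh,\;z+w+\chi(s_g\circ s'_h-s''_{gh})\big)\,,\\
(g,z)&\mapsto\big(g^{-1},\;-z-\chi(s_g\circ s'_{g^{-1}}-\id)\big)\,.
\end{align*}
All three are smooth by Lemma~\ref{mean}(c). Hence $\widehat G$ is a Lie group,
and a smooth principal $S^1$-bundle over $G$.

\smallskip\noindent\emph{The cocycle.}
Given $s$ as above and $x\in P$, let $\beta_x\in\Omega^1(U)$ be the pullback of
$A$ by $g\mapsto s_g(p)$. It is the same for all $p\in q^{-1}(x)$, and
$d\beta_x$ is the pullback of $-\eta$ by $g\mapsto gx$. On $U\times S^1$,
consider the 1-form
\[
\Theta:=dz+\int_{x\in P}\beta_x\,\nu\,.
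\]
Let $g_t$ be a smooth curve in $U$, with a smooth family of lifts
$\Phi_t=s_{g_t}+u_t$. Then $A(\partial_t\Phi_t)$ descends to the function
$x\mapsto\beta_x(\dot g_t)+\partial_tu_t(x)$ on $P$, and the $z$-coordinate of
$[g_t,\Phi_t]$ is $\chi(u_t)$. So Lemma~\ref{mean}(c) gives
\[
\Theta\Big(\frac{d}{dt}[g_t,\Phi_t]\Big)=\int_PA(\partial_t\Phi_t)\,\nu\,.
\]
Every tangent vector of $\widehat G|_U$ is such a velocity. The right hand side
does not involve $s$, so $\Theta$ is globally defined on $\widehat G$.
Replacing $\Phi_t$ by $\Phi_t\circ\Psi$, for a fixed lift $\Psi$ of $h$,
composes the function $A(\partial_t\Phi_t)$ with $h$. Since $h$ preserves
$\nu$, the form $\Theta$ is right invariant.

As $\Theta=dz$ on the central circle, the condition $\Theta(\widehat\xi)=0$
defines a continuous linear splitting of $\widehat\g\to\g$. By right
invariance, its cocycle is
\[
\Theta([\widehat\xi,\widehat\xi'])=-d\Theta(\widehat\xi,\widehat\xi')
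=-\int_{x\in P}(d\beta_x)_e(\xi,\xi')\,\nu
=\int_P\eta(\xi_P,\xi'_P)\,\nu\,.\qedhere
\]
\end{proof}

\section{Strict contact transformations}\label{sec:contact}

Now let $P$ be closed and connected of dimension $2n+1\geq3$, with a contact
form $\theta$ and Reeb vector field $E$. With the normalizations of
\cite{JV18}, we set
\[
\mu:=\frac{1}{(n+1)!}\,\theta\wedge(d\theta)^n\,,\qquad
\vol_\mu(P):=\int_P\mu\,,\qquad\nu:=\frac{\mu}{\vol_\mu(P)}\,.
\]
An \emph{exact strict contact transformation} is an element of the identity
component of $\Diff(P,\theta)=\{\ph\,;\,\ph^*\theta=\theta\}$ that is exact
volume preserving.

\subsection{Contact Hamiltonians}

The map $X\mapsto\theta(X)$ identifies the Lie algebra of vector fields
preserving $\theta$ with the space $C^\infty(P)^E$ of $E$-invariant functions.
Its inverse $f\mapsto\zeta_f$ and the resulting bracket are given by
\[
i_{\zeta_f}\theta=f\,,\qquad i_{\zeta_f}d\theta=-df\,,\qquad
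\{f,g\}=L_{\zeta_f}g\,.
\]
The following identities occur in the proofs of
\cite[Lemma~4.3, Prop.~4.1]{JV18}.

\begin{Lemma}\label{forms}
Let $\kappa:=\frac{n}{(n+1)!}\,\theta\wedge(d\theta)^{n-1}$. For
$f,g\in C^\infty(P)^E$, we have
\begin{align}
i_{\zeta_f}\mu&=f\,(d\theta)^n/n!-d(f\kappa)\,,\label{one}\\
i_{\zeta_g}i_{\zeta_f}\mu&\equiv
g\,df\wedge(d\theta)^{n-1}/(n-1)!+\{f,g\}\,\kappa\,,\label{two}
\end{align}
where $\equiv$ denotes equality modulo exact forms.
\end{Lemma}

\begin{proof}
Multiplied by $(n+1)!$, both sides of \eqref{one} equal
$f(d\theta)^n-n\,df\wedge\theta\wedge(d\theta)^{n-1}$. Now contract \eqref{one}
with $\zeta_g$. The first term gives $-f\,dg\wedge(d\theta)^{n-1}/(n-1)!$, and
$-f\,dg=g\,df-d(fg)$. Since $L_{\zeta_g}\kappa=0$, Cartan's formula shows that
the second gives
$-i_{\zeta_g}d(f\kappa)\equiv-L_{\zeta_g}(f\kappa)=\{f,g\}\kappa$.
\end{proof}

\subsection{The integrability theorem}

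Let $Q\subseteq P$ be a closed, oriented submanifold of codimension two, or
more generally a smooth singular $(2n-1)$-cycle with integer coefficients. On
$C^\infty(P)^E$, define
\[
\sigma_Q(f,g):=\int_Qg\,df\wedge(d\theta)^{n-1}/(n-1)!\,.
\]
A smooth action of $G$ that preserves $\theta$ gives a continuous Lie algebra
homomorphism $\iota\colon\g\to C^\infty(P)^E$, namely
$\iota(\xi)=\theta(\xi_P)$.

\begin{Theorem}\label{main}{\rm\cite[Thm.~4.6]{JV18}}
Suppose that a Lie group $G$ acts smoothly on $(P,\theta)$ by exact strict
contact transformations. Then for every $Q$ as above and every $k\in\Z$, the
class
\[
\frac{k}{\vol_\mu(P)}\,[\iota^*\sigma_Q]\in H^2(\g,\R)
\]
is that of a central Lie group extension of $G$ by $S^1$.
\end{Theorem}

\begin{proof}
By Poincar\'e duality, there is a closed 2-form $\eta$ with integral periods
such that $\int_P\eta\wedge\gamma=\int_Q\gamma$ for all closed
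$\gamma\in\Omega^{2n-1}(P)$. We compare the two sides for arbitrary $\gamma$,
as in \cite[Prop.~2]{V10}. Their difference depends only on $d\gamma$, so
\begin{equation}\label{current}
\int_P\eta\wedge\gamma=\int_Q\gamma+S(d\gamma)
\end{equation}
for a linear functional $S$ on $d\Omega^{2n-1}(P)$. This subspace of
$\Omega^{2n}(P)$ is closed by de Rham's theorem. Hence $S$ is continuous by the
open mapping theorem, and it extends continuously to $\Omega^{2n}(P)$ by
Hahn--Banach.

Take $\gamma=i_{\zeta_g}i_{\zeta_f}\mu$. Then
$\eta\wedge\gamma=\eta(\zeta_f,\zeta_g)\,\mu$, and
$d\gamma=-i_{[\zeta_f,\zeta_g]}\mu$ because $\zeta_f$ and $\zeta_g$ preserve
$\mu$. Equations \eqref{two} and \eqref{current} now give
\[
\int_P\eta(\zeta_f,\zeta_g)\,\mu=\sigma_Q(f,g)+\rho(\{f,g\})\,,\quad
\text{where}\quad\rho(h):=\int_Qh\kappa-S(i_{\zeta_h}\mu)\,.
\]
Since $\rho$ is continuous and linear, $\frac{k}{\vol_\mu(P)}\iota^*\sigma_Q$
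differs from $\lambda_{k\eta}$ by a coboundary. The cocycle $\lambda_{k\eta}$
is integrable by Theorem~\ref{lich}.
\end{proof}

\section{Quantomorphisms}

Let $(M,\omega)$ be a closed, connected symplectic manifold of dimension $2n$,
and let $\pi\colon P\to M$ be a principal circle bundle with a connection form
$\theta$ such that $d\theta=\pi^*\omega$. As in \cite[Cor.~5.5]{JV18}, the
integral of $\theta$ over a fiber is taken to be $2\pi$, so that
\begin{equation}\label{volume}
\vol_\mu(P)=\frac{2\pi}{n+1}\,\vol(M)\,,\qquad\vol(M):=\int_M\omega^n/n!\,.
\end{equation}
(For another normalization, replace $2\pi$ by that integral throughout.) The
identity component $\Diff(P,\theta)_0$ of the quantomorphism group is a
Fr\'echet Lie group acting smoothly on $P$, and its Lie algebra consists of the
vector fields preserving $\theta$ \cite[\S VIII.4]{Om74}, \cite{RS81}. We
identify it with the Poisson Lie algebra $C^\infty(M)\simeq C^\infty(P)^E$.

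This action is exact, for the reason given in \cite[Prop.~4.4]{JV18}. If
$f\in C^\infty(M)$, then the top degree form $f\omega^n$ is cohomologous to a
constant multiple of $\omega^n$, and $\pi^*\omega^n=(d\theta)^n$ is exact. So
$i_{\zeta_f}\mu$ is exact by \eqref{one}. Consequently, every smooth path in
$\Diff(P,\theta)_0$ that starts at the identity satisfies \eqref{flux}.

For a smooth $(2n-1)$-cycle $C$ and a closed 1-form $\alpha$ on $M$, the
\emph{singular cocycle} and the \emph{Roger cocycle} on $C^\infty(M)$ are
\[
\psi_C(f,g)=\int_Cg\,df\wedge\frac{\omega^{n-1}}{(n-1)!}\,,\qquad
\psi_\alpha(f,g)=\int_M\alpha\wedge g\,df\wedge\frac{\omega^{n-1}}{(n-1)!}\,.
\]
The differential of $g\,df\wedge\omega^{n-1}/(n-1)!$ is $-\{f,g\}\omega^n/n!$.
By Stokes' theorem, the classes $[\psi_C]$ and $[\psi_\alpha]$ therefore depend
only on the real classes $[C]$ and $[\alpha]$. A subscript $\Z$ will indicate
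the image of integral (co)homology in real (co)homology.

\begin{Corollary}[\bf Singular cocycles]{\rm\cite[Cor.~5.5]{JV18}}
If $[C]\in\pi_*\big(H_{2n-1}(P,\R)_\Z\big)$, then
$\frac{n+1}{2\pi\,\vol(M)}[\psi_C]$ is the class of a central Lie group
extension of $\Diff(P,\theta)_0$ by $S^1$.
\end{Corollary}

\begin{proof}
Write $[C]=[\pi_*Q]$ for a smooth integral cycle $Q$ in $P$. Then
$\sigma_Q(\pi^*f,\pi^*g)=\psi_{\pi_*Q}(f,g)$, and the claim follows from
Theorem~\ref{main} and \eqref{volume}.
\end{proof}

Let $\pi_!$ be fiber integration, so that
$\int_M\pi_!\eta\wedge\gamma=\int_P\eta\wedge\pi^*\gamma$.

\begin{Corollary}[\bf Roger cocycles]{\rm\cite[Cor.~5.7]{JV18}}
If $[\alpha]\in\pi_!\big(H^2(P,\R)_\Z\big)$, then
$\frac{n+1}{2\pi\,\vol(M)}[\psi_\alpha]$ is the class of a central Lie group
extension of $\Diff(P,\theta)_0$ by $S^1$.
\end{Corollary}

\begin{proof}
We may assume that $\alpha=\pi_!\eta$, with $\eta$ closed and of integral
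periods. Taking the wedge product of $\eta$ with \eqref{two} and integrating
over $P$, we find
\[
\vol_\mu(P)\,\lambda_\eta(f,g)
=\psi_\alpha(f,g)+\int_P\pi^*\{f,g\}\;\eta\wedge\kappa\,.
\]
The last term is a coboundary, so Theorem~\ref{lich} and \eqref{volume} give
the result.
\end{proof}

\begin{Remark}
The extension that Janssens and Vizman attach to a submanifold $Q$ and an
integer $k$ has the cocycle $k\int_Qi_{\zeta_g}i_{\zeta_f}\nu$. By
\eqref{current}, it is cohomologous to $\lambda_{k\eta}$ for $\eta$ Poincar\'e
dual to $Q$. Their construction and \eqref{pushout} thus integrate the same Lie
algebra extensions. Their passage to the universal cover of the Hamiltonian
group \cite[\S6]{JV18} is a pullback along a Lie group homomorphism, and
applies equally to the groups $\widehat G$ constructed here.
\end{Remark}

\end{document}
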